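\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{example}{Example}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\osc}{osc}

\title{Optimal Monetary Equilibria in Overlapping Generations Economies That Are Not Prone to Savings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Dognini (2026a) shows that a non-stationary overlapping generations economy has a Pareto optimal monetary equilibrium if it is prone to savings, that is, if low savings force the interest rate uniformly below the growth rate in every period. This paper weakens that hypothesis to the convergence of a series and then, under uniform bounds on demand, replaces it by conditions on barter. The main result makes no assumption on the level of savings or interest rates. If barter is determinate in the long run, some equilibrium has a long-run interest rate at least equal to the growth rate. If barter is also regular, a Pareto optimal equilibrium exists unless the equilibria display uncountably many distinct asymptotic behaviors. With gross substitutes, or with one good and nondegenerate savings, an optimal monetary equilibrium exists if, and only if, some barter equilibrium is inefficient. A smooth example shows that regularity cannot be dropped.
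\end{abstract}

\section{Introduction}

\textsc{Fiat money} enters the consumption-loan model of Samuelson (1958) as a remedy for the inefficiency of barter. His example suggests the following claim, which would also answer the Hahn (1965) problem whenever money has a useful role.
\begin{quote}
(S) If no barter equilibrium is Pareto optimal, then there is a Pareto optimal monetary equilibrium.
\end{quote}
By the criterion of Cass (1972), and in suitable units, (S) asks for an equilibrium whose prices satisfy
\begin{equation}\label{cass}
\sum_{t=1}^{\infty}\frac{1}{\|p_t\|}=\infty .
\end{equation}

The claim needs hypotheses, as shown by the examples of Cass, Okuno and Zilcha (1979) and Okuno and Zilcha (1982). Work on the existence and optimality of monetary equilibria has therefore concentrated on stationary economies (e.g., Benveniste and Cass, 1986; Barbie and Kaul, 2022), generic nearly stationary economies (Burke, 1995), log-linear utility (Balasko and Shell, 1981), and economies with one good and one type of household per generation (e.g., Bosi, Le Van and Pham, 2025). In a different model, with patient infinitely lived traders, Levine (1989) obtains a monetary equilibrium when the barter equilibrium is unique and inefficient.

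For non-stationary economies with many goods and heterogeneous households, the closest results are Theorems 8 and 9 of Dognini (2026a), extended to unbounded endowments in Dognini (2026b). They give an optimal monetary equilibrium when the economy is \emph{prone to savings}. This condition requires a fixed gap between the growth rate and the interest rate whenever savings are low. It applies to every generation, and also to prices that never clear markets.

The main contribution of this paper is to show that determinacy of barter can take the place of a propensity to save. Suppose that demand satisfies uniform bounds and that no long-run limit of the economy has a continuum of barter equilibria. Then some equilibrium has a long-run interest rate at least equal to the growth rate. If these barter equilibria are also regular, (S) holds whenever the inefficient equilibria have only countably many asymptotic behaviors (Theorem \ref{main}). In particular, every stationary economy with countably many two-sided barter equilibria, all regular, has a Pareto optimal equilibrium (Corollary \ref{stationary}). Income effects are unrestricted.

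The second contribution is a pair of existence results that need neither determinacy nor smoothness. Theorem \ref{weak} replaces the fixed gap by the convergence of a series, and has prone-to-savings economies as a special case. Theorem \ref{hull} shows that it is enough for all barter equilibria of the limit economies to violate (\ref{cass}).

The third contribution is an exact condition. With uniform gross substitutes, or with one good and nondegenerate savings, an optimal monetary equilibrium exists precisely when some barter equilibrium is inefficient (Theorem \ref{iff}). Without regularity the picture is different: (S) can fail in a smooth economy with a unique barter equilibrium, even when the terms of its Cass series decay almost geometrically (Proposition \ref{counter}).

Section 2 describes the economy. Section 3 states the existence theorems, and Section 4 the necessary and sufficient condition. Section 5 says what remains open. The proofs are collected in the Appendix.

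\section{The overlapping generations economy}

There are $L_t$ perishable goods in period $t\ge1$, with present-value prices $p_t\in\mathbb{R}^{L_t}_{++}$. We write $\|\cdot\|$ for the sum norm and $\one$ for a vector of ones. Generation $G_t$, $t\ge1$, consists of finitely many households who live in periods $t$ and $t+1$. Its aggregate excess demand is $y^t(p_t,p_{t+1})$ when young and $z^t(p_t,p_{t+1})$ when old. Generation $G_0$ lives in period 1, holds one unit of fiat money with price $\mu\ge0$, and has excess demand $z^0(\mu,p_1)$. These functions are continuous and homogeneous of degree zero, and satisfy Walras' law:
\[
p_1\cdot z^0=\mu,\qquad p_t\cdot y^t+p_{t+1}\cdot z^t=0 .
\]

The goods of period $t$ are measured in multiples of a scale that is at least the aggregate endowment of the young in any good. Dognini (2026a) corresponds to taking the size of $G_t$ times his bound on individual endowments, and Dognini (2026b) to taking the total endowment of the young. If $\omega_t\ge 0$ is the aggregate endowment of the old in period $t$, then
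\begin{equation}\label{lower}
y^t\ge-\one,\qquad z^{t-1}\ge-\omega_t .
\end{equation}
In these units, $\|p_t\|/\|p_{t+1}\|$ is the gross interest rate divided by the gross growth rate. Market excess demand and real savings are
\[
Z_t=z^{t-1}+y^t,\qquad S_t=-\frac{p_t\cdot y^t}{\|p_t\|}.
\]

\begin{definition}
An \emph{equilibrium} is a pair $(\mu,p)$ with $\|p_1\|=1$ and $Z_t=0$ for all $t\ge1$. It is \emph{monetary} if $\mu>0$ and \emph{barter} if $\mu=0$.
\end{definition}

By Walras' law, equilibrium savings equal real balances $s_t=\mu/\|p_t\|$. By (\ref{lower}), $s_t\le1$, and in particular $\mu\le 1$.

\begin{assumption}[Boundary behavior]\label{A1}
For each $t\ge1$ there are $\sigma_t>0$ and a cone $\B_t\subset\mathbb{R}^{L_t+L_{t+1}}_{++}$, whose intersection with the unit simplex is compact, such that
\[
y^t\le\omega_t+\sigma_t\one\ \text{ and }\ z^t\le(1+\sigma_t)\one\quad\Longrightarrow\quad(p_t,p_{t+1})\in\B_t .
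\]
\end{assumption}

This holds whenever the demand of each generation becomes unbounded at the boundary of the price simplex.\footnote{It also follows from Assumptions 1 and 3 of Dognini (2026a), except when his bounds on endowments and growth are both attained, in which case one may get only $\sigma_t=0$. Theorem \ref{weak} uses $\sigma_t>0$ only through Lemma \ref{trunc}, a step for which he invokes resource relatedness. Under the assumptions of Dognini (2026b), replace the terminal bundle $\one$ in Lemma \ref{trunc} by the young-age endowment of $G_{n+1}$. His Assumption 6 then keeps $s_{n+1}$ bounded away from zero, which is all that the proof of Theorem \ref{weak} needs.} It confines each equilibrium price vector $p_t$ to a compact subset of $\mathbb{R}^{L_t}_{++}$. Hence the set of equilibria is compact in the product topology.

\begin{assumption}[Cass criterion]\label{A2}
An equilibrium is Pareto optimal if, and only if, it satisfies (\ref{cass}).
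\end{assumption}

Dognini (2026a) makes the same assumption. Curvature conditions that justify it are given by Balasko and Shell (1980), Okuno and Zilcha (1980) and Dognini (2026c). Without it, the results below hold with ``Pareto optimal'' read as ``satisfying (\ref{cass})''.

An \emph{$n$-truncated equilibrium} is a vector $(\mu,p_1,\dots,p_{n+1})$ with $\|p_1\|=1$, $Z_t=0$ for $t\le n$, and $z^n=\one$. Money is then redeemed for the bundle $\one$ in period $n+1$, so that $s_{n+1}=1$. This is a version of the closed loop that Dognini (2026a) adapts from Cass and Yaari (1966).

\begin{lemma}\label{trunc}
Under Assumption \ref{A1}, there is an $n$-truncated equilibrium for every $n\ge1$, and there is a barter equilibrium.
\end{lemma}

\section{Barter paths and the existence theorems}

In the present units, the economy is prone to savings if there are $\delta,\varepsilon>0$ such that, for all $t$ and all $(p_t,p_{t+1})\in\B_t$,
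\[
S_t\le\delta\quad\Longrightarrow\quad\frac{\|p_t\|}{\|p_{t+1}\|}\le\frac1{1+\varepsilon}.
\]
The first step is to consider only prices that clear markets, and only returns compounded over many periods.

\begin{definition}\label{segment}
A \emph{segment} on $[a,b]$, $1\le a\le b$, is a vector $(p_a,\dots,p_{b+1})$ with $(p_t,p_{t+1})\in\B_t$ for $a\le t\le b$ and $Z_t=0$ for $a<t\le b$. The number $\mu=-p_t\cdot y^t$ is then the same for all $t\in[a,b]$, and we write $s_t=\mu/\|p_t\|$ for $a\le t\le b+1$. An \emph{$\eta$-segment} is a segment with $\mu\ge0$ and $s_a+\dots+s_b\le\eta$. Put
\[
\Gamma_a=1+\sum_{b\ge a}\sup\left\{\frac{\|p_a\|}{\|p_{b+1}\|}\ :\ p\text{ is an $\eta$-segment on }[a,b]\right\}.
\]
The economy is \emph{weakly prone to savings} if there is $\eta\in(0,1)$ such that $\Gamma_a<\infty$ for all large $a$.
\end{definition}

A prone-to-savings economy is weakly prone to savings, since for $\eta\le\delta$ we have $\Gamma_a\le\sum_{j\ge0}(1+\varepsilon)^{-j}$.

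\begin{theorem}\label{weak}
Under Assumptions \ref{A1} and \ref{A2}, suppose the economy is weakly prone to savings. Then the set of Pareto optimal equilibria is non-empty and compact, and contains every accumulation point of $n$-truncated equilibria as $n\to\infty$. All its elements are monetary, and satisfy $s_a>\eta/\Gamma_a$ whenever $\Gamma_a<\infty$.
\end{theorem}

Theorem \ref{weak} extends Theorem 9 of Dognini (2026a) and dispenses with its side conditions on $G_0$. In his Theorem 8, the markets of the first period need not clear. Its existence statement follows by adding an old household who owns the money and nothing else.

The remaining results involve barter, and require that demand not degenerate over time.

\begin{assumption}[Uniformity]\label{A3}
There are $L$, $\bar\omega$ and $\sigma\in(0,1)$ such that $L_t=L$, $\omega_t\le\bar\omega\one$, $\sigma_t=\sigma$ and
\[
\B_t=\B=\{q\in\mathbb{R}^{2L}_{++}:\min\nolimits_i q_i\ge\sigma\max\nolimits_i q_i\}
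\]
for all $t$. As functions of relative prices, the $(y^t,z^t)$ are equicontinuous on $\B$.
\end{assumption}

By Walras' law and (\ref{lower}), these functions are also uniformly bounded on $\B$. They need not converge or recur.

\begin{definition}
A \emph{limit economy} is a two-sided sequence of excess demand functions on $\B$ whose $j$th term, $j\in\mathbb{Z}$, is the uniform limit of $(y^{t_n+j},z^{t_n+j})$ along one sequence $t_n\to\infty$. A \emph{barter path} of a limit economy is a sequence $(p_j)_{j\in\mathbb{Z}}$ with $\|p_0\|=1$ and with $(p_j,p_{j+1})\in\B$, $Z_j=0$ and $S_j=0$ for all $j$.
\end{definition}

The economy is \emph{stationary} if $(y^t,z^t)$ is the same for all $t\ge1$. It then has one limit economy, whose barter paths are the two-sided barter equilibria.

\begin{theorem}\label{hull}
Under Assumptions \ref{A1}--\ref{A3}, suppose that $\sum_{j\ge0}1/\|p_j\|<\infty$ on every barter path of every limit economy. Then the economy is weakly prone to savings, and so has a Pareto optimal monetary equilibrium. Moreover, an equilibrium is Pareto optimal if, and only if, $\inf_t s_t>0$.
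\end{theorem}

The hypothesis of Theorem \ref{hull} is stronger than that of (S). It excludes efficient barter paths even when no barter equilibrium reaches them. It also excludes barter interest rates that approach the growth rate from below. The main theorem allows both.

For two price sequences $p$ and $\bar p$, let $v=\log p-\log\bar p$, taken coordinatewise, and put
\[
d_t(p,\bar p)=\osc(v_t,v_{t+1}),
\]
where $\osc$ is the largest coordinate minus the smallest. This is the distance between the relative prices faced by $G_t$. Two sequences are \emph{asymptotic} if $d_t\to0$ as $t\to\infty$. This is an equivalence relation, and its classes are called \emph{asymptotic classes}.

\begin{definition}\label{det}
Barter is \emph{determinate} if, in every limit economy, the set of barter paths has no connected subset with more than one point in the product topology. Barter is \emph{regular} if the following two conditions hold.
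\begin{enumerate}
\item[(a)] The derivatives of $(y^t,z^t)$ with respect to log prices exist and are uniformly bounded and equicontinuous on $\B$.
\item[(b)] At every barter path of every limit economy, the equations $Z_j=0$, $S_j=0$, $j\in\mathbb{Z}$, linearized in log prices, have no nonconstant solution $v$ with $\sup_j\osc(v_j,v_{j+1})<\infty$.
\end{enumerate}
\end{definition}

Constant solutions only change the price level. Regularity is a nondegeneracy condition of the kind that Kehoe and Levine (1985) use at steady states. With one good, (b) says that the limit savings functions have nonzero slope at their zeros. Neither part of Definition \ref{det} compares interest with growth.

\begin{theorem}\label{main}
Under Assumptions \ref{A1}--\ref{A3}, suppose barter is determinate.
\begin{enumerate}
\item[(i)] Some equilibrium satisfies $\limsup_t\|p_t\|^{-1/t}\ge1$. Hence a Pareto optimal equilibrium exists unless some inefficient equilibrium has $\limsup_t\|p_t\|^{-1/t}=1$.
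\item[(ii)] If barter is regular, then for every positive nondecreasing sequence $w_t\to\infty$, however slow, some equilibrium satisfies $\sum_t w_t/\|p_t\|=\infty$.
\item[(iii)] If barter is regular and the inefficient equilibria fall into at most countably many asymptotic classes, then a Pareto optimal equilibrium exists, and so (S) holds. There is at most one such class if each limit economy has a single barter path.
\end{enumerate}
\end{theorem}

The limit in (i) is the long-run ratio of the gross interest rate to the gross growth rate. Part (iii) allows a continuum of inefficient equilibria. In Samuelson's economy, for instance, they are all asymptotic to autarky.

The proof lets the truncation date vary continuously, which produces a connected family of truncated equilibria. Real balances are large at the truncation date, while they are summable in an inefficient equilibrium. Determinacy prevents a connected family from passing from one behavior to the other if all its limits are inefficient at a common rate.

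For stationary economies, the hypothesis of (iii) can be checked on barter alone.

\begin{corollary}\label{stationary}
Under Assumptions \ref{A1}--\ref{A3}, a stationary economy with regular barter and at most countably many barter paths has a Pareto optimal equilibrium.
\end{corollary}

The next result marks the limits of Theorem \ref{main}. It belongs to the line of nonexistence examples cited in the Introduction, and allows the barter interest rates to be prescribed.

\begin{proposition}\label{counter}
Let $\gamma_t\in[1/2,1)$ satisfy $\gamma_t\to1$ and $\sum_t\gamma_1\cdots\gamma_t<\infty$. There is a one-good economy with the following properties.
\begin{enumerate}
\item[(a)] Each $G_t$, $t\ge 1$, has two households with smooth, increasing, strictly convex and homothetic preferences.
\item[(b)] Assumptions \ref{A1}--\ref{A3} hold, and there is one limit economy, with one barter path.
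\item[(c)] The only equilibrium is barter, with $p_t/p_{t+1}=\gamma_t$, and it is not Pareto optimal.
\end{enumerate}
\end{proposition}

Thus the exceptional case in Theorem \ref{main}(i) occurs, even with $1/p_t$ of order $\exp(-t/\log t)$, and regularity cannot be removed from (ii) or (iii).

\section{A necessary and sufficient condition}

Under either of the following conditions, inefficiency of barter is necessary as well as sufficient. In both, $\kappa\in(0,1)$ is independent of $t$.
\begin{enumerate}
\item[(G)] \emph{Gross substitutes.} The function $\zeta^t=(y^t,z^t)$ is continuously differentiable, and $\kappa\le\partial\zeta^t_i/\partial\log q_k\le1/\kappa$ for all $q\in\B$ and $i\ne k$.
\item[(O)] \emph{One good.} $L=1$ and, with $r=p_t/p_{t+1}$ and $\gamma_t$ the smallest zero of $S_t(r)$,
\[
\kappa(r-\gamma_t)\le S_t(r)\le(r-\gamma_t)/\kappa\qquad\text{for }\gamma_t\le r\le\gamma_t+\kappa .
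\]
\end{enumerate}
Gross substitutability in infinite economies is studied by Kehoe, Levine, Mas-Colell and Woodford (1991). Condition (O) is local, and allows backward-bending savings and many barter equilibria.

\begin{theorem}\label{iff}
Under Assumptions \ref{A1}--\ref{A3} and either (G) or (O), the following are equivalent:
\begin{enumerate}
\item[(a)] there is a Pareto optimal monetary equilibrium;
\item[(b)] there is a monetary equilibrium;
\item[(c)] some barter equilibrium is not Pareto optimal.
\end{enumerate}
Under (G), there is also a constant $C$ such that, for every barter equilibrium $\bar p$, the real balances of every Pareto optimal monetary equilibrium satisfy
\begin{equation}\label{size}
\frac1C\le s_a\sum_{t\ge a}\frac{\|\bar p_a\|}{\|\bar p_t\|}\le C,\qquad a\ge1 .
\end{equation}
\end{theorem}

In a prone-to-savings economy, optimal equilibria are those with nonvanishing real savings (Dognini, 2026a, Proposition 7). By (\ref{size}), this need not be so when barter is only slightly inefficient. A log-linear economy, of the kind solved by Balasko and Shell (1981), illustrates the point.

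\begin{example}
Each generation has one household, with utility $\log x_1+\log x_2$ and endowment $(1,\gamma_t)$, where $\gamma_t=t/(t+2)$. Then $S_t(r)=(1-\gamma_t/r)/2$. The economy is not prone to savings, because $\gamma_t\to1$. Barter prices are $\bar p_t=t(t+1)/2$, which violate (\ref{cass}). The equilibrium equations are $p_t-\gamma_tp_{t+1}=2\mu$. They are solved by $\mu=1/4$ and $p_t=(t+1)/2$. These prices satisfy (\ref{cass}), although $s_t=1/(2t+2)\to0$.
\end{example}

\section{Concluding remarks}

A uniform propensity to save is not needed for money to restore optimality. It is enough that all barter paths be inefficient or, in the cases covered by Theorem \ref{main}(iii), that barter be determinate and regular.

One case is not settled. We do not know whether the countability hypothesis in Theorem \ref{main}(iii) can be dropped. A counterexample with determinate and regular barter would need uncountably many equilibria, no two of them asymptotic. By part (ii), their Cass series would all converge without having any common rate of convergence.

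\appendix
\section*{Appendix}

Throughout, $\theta_t=1/\|p_t\|$ and $\bar\theta_t=1/\|\bar p_t\|$.

\begin{proof}[Proof of Lemma \ref{trunc}]
Fix $\beta\in\{0,1\}$ and let $m=L_1+\dots+L_{n+1}$. For $p$ in the open unit simplex of $\mathbb{R}^m$, put $\mu=\beta\|p_{n+1}\|$ and
\[
E(p)=(Z_1,\dots,Z_n,\ z^n-\beta\one).
\]
Then $p\cdot E(p)=0$, and $E\ge-B\one$ for some constant $B$. Let $\Delta_\epsilon$ be the part of the simplex where all coordinates are at least $\epsilon$. Map $p\in\Delta_\epsilon$ to the Euclidean projection of $p+E(p)$ on $\Delta_\epsilon$. By Brouwer's theorem this map has a fixed point.

At any fixed point, $q\cdot E(p)\le0$ for all $q\in\Delta_\epsilon$. Taking $q$ to be a vertex gives $E_i(p)\le\epsilon mB/(1-m\epsilon)$ for every $i$. For small $\epsilon$, (\ref{lower}) and Assumption \ref{A1} then give $(p_t,p_{t+1})\in\B_t$ for $t\le n$. So $p$ lies in a compact subset of the open simplex that does not depend on $\epsilon$. For $\epsilon$ smaller still, $p$ is therefore in the relative interior of $\Delta_\epsilon$. It follows that $E(p)$ is a multiple of $\one$, and hence zero by Walras' law.

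After rescaling, $\beta=1$ gives an $n$-truncated equilibrium. With $\beta=0$, any accumulation point as $n\to\infty$ is a barter equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Suppose $\Gamma_a<\infty$ and an equilibrium has $s_a\Gamma_a\le\eta$. By induction on $b$, its restriction to $[a,b]$ is an $\eta$-segment: if this holds up to $b$, then $s_a+\dots+s_{b+1}\le s_a\Gamma_a\le\eta$. Hence $\sum_{t\ge a}\theta_t\le\theta_a\Gamma_a<\infty$. So every optimal equilibrium has $s_a>\eta/\Gamma_a$. In particular it is monetary, and $\sum_t s_t=\infty$.

For each large $a$, choose $n(a)\ge a$ so that the terms of $\Gamma_a$ with $b\ge n(a)$ sum to at most $1/2$. Consider a segment on $[a,b]$, $b\ge n(a)$, with $\mu\ge0$ and $s_a+\dots+s_{n(a)}\le\eta/2$. The same induction gives
\[
s_a+\dots+s_{b+1}\le\eta/2+s_a/2\le\eta<1 .
\]
Therefore
\begin{equation}\label{block}
s_a+\dots+s_{n(a)}\ge\eta/2
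\end{equation}
holds at every optimal equilibrium, and at every $n$-truncated equilibrium with $n\ge n(a)$, since there $s_{n+1}=1$. Conversely, an equilibrium that satisfies (\ref{block}) for all large $a$ satisfies (\ref{cass}).

The conditions (\ref{block}) are closed, so the set of optimal equilibria is compact. Truncated equilibria have accumulation points by Assumption \ref{A1}. These are equilibria by continuity, and they inherit (\ref{block}).
\end{proof}

Assumptions \ref{A1} and \ref{A3} are in force from now on, except in the proof of Proposition \ref{counter}, where they are verified. The cone $\B$ is convex in log prices and closed under coordinatewise minima. For any two segments, $d_t\le D:=2\log(1/\sigma)$, and
\begin{equation}\label{returns}
\left|\log\frac{\theta_t}{\theta_a}-\log\frac{\bar\theta_t}{\bar\theta_a}\right|\le\sum_{j=a}^{t-1}d_j(p,\bar p).
\end{equation}
We will repeatedly use the following consequence of the Arzel\`a--Ascoli theorem. Let $t_N\ge2N$, and let $p^N$ be a $(1/N)$-segment on $[t_N-N,t_N+N]$. If date $t_N$ is relabeled as $0$ and prices are normalized there, then a subsequence of $p^N$ converges to a barter path of a limit economy.

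\begin{proof}[Proof of Theorem \ref{hull}]
There is $N\ge2$ such that, for $t\ge2N$, every $(1/N)$-segment on $[t-N,t+N]$ has $\|p_{t+j}\|\ge2\|p_t\|$ for some $j\in\{1,\dots,N\}$. Otherwise we would obtain a barter path with $\|p_j\|\le2$ for all $j\ge0$, contrary to the hypothesis.

Take $\eta=1/N$, $a\ge N$, and an $\eta$-segment on $[a,b]$. Starting at $a+N$, apply this doubling property repeatedly until a date beyond $b-N$ is reached. For the remaining steps, at most $2N$ in number, use $\|p_{t+1}\|\ge\sigma\|p_t\|$. This gives
\[
\|p_{b+1}\|\ge\sigma^{2N}2^{(b-a)/N-2}\|p_a\| .
\]
So $\sup_{a\ge N}\Gamma_a<\infty$. By Theorem \ref{weak}, optimal equilibria exist and have $\inf_t s_t>0$. Conversely, $\inf_t s_t>0$ implies (\ref{cass}).
\end{proof}

The proof of Theorem \ref{main} takes four lemmas. A \emph{continuum} is a non-empty compact connected set. We use the following standard facts about compact metric spaces (see Nadler, 1992).
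\begin{enumerate}
\item[(T1)] Every sequence of continua has a subsequence that converges to a continuum in the Hausdorff metric. The intersection of a chain of continua is a continuum.
\item[(T2)] If $A$ is a proper closed subset of a continuum $Y$, every component of $A$ meets the boundary of $A$ in $Y$.
\item[(T3)] Every neighborhood of a component contains a closed and open neighborhood of it.
\end{enumerate}
We also use the theorem of Browder (1960): if $\Delta\subset\mathbb{R}^m$ is non-empty, compact and convex and $f:[1,n]\times\Delta\to\Delta$ is continuous, then $\{(T,p):f(T,p)=p\}$ contains a continuum that meets both $T=1$ and $T=n$.

\begin{lemma}\label{continuum}
There are $c\in(0,1)$ and a continuum $\C$ of points $(T,\mu,p)$ in the compact metrizable space
\[
X=[1,\infty]\times[0,1]\times\prod_{t\ge1}[c^t,c^{-t}]^L
\]
that meets both $T=1$ and $T=\infty$, and on which $\|p_1\|=1$ and:
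\begin{enumerate}
\item[(a)] $Z_t=0$ and $(p_t,p_{t+1})\in\B$ for every date $t\le T$;
\item[(b)] if $b\le T<b+1$ for an integer $b$, then $\mu\theta_{b+1}\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A generation that owns $\one$ when young, consumes only when old and has logarithmic utility has excess demand $y^*=-\one$, $z^*_i=\|p_t\|/(Lp_{t+1,i})$. For $T\in[1,n]$, replace the excess demand of each $G_t$, $t\ge1$, by
\[
\lambda_t(y^t,z^t)+(1-\lambda_t)(y^*,z^*),\qquad\lambda_t=\min\{1,\max\{0,T-t+1\}\}.
\]
This preserves Walras' law and (\ref{lower}). Consider the map in the proof of Lemma \ref{trunc} for this economy, with $\beta=1$. It is continuous in $(T,p)$. For small $\epsilon$, at every fixed point and for $1\le t\le n$, the modified excess demand of $G_t$ is at most $(\omega_t+\frac\sigma2\one,(1+\frac\sigma2)\one)$.

There is $\phi>0$, depending only on $\sigma$ and $\bar\omega$, such that this bound implies the hypothesis of Assumption \ref{A1} when $\lambda_t\ge1-\phi$. In that case $(p_t,p_{t+1})\in\B$. When $\lambda_t<1-\phi$, the bound gives $\phi z_i^*\le2+\bar\omega$. In both cases,
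\begin{equation}\label{growth}
p_{t+1,i}\ge c\|p_t\|,\qquad c=\frac1L\min\Big\{\sigma,\frac{\phi}{2+\bar\omega}\Big\}.
\end{equation}
Also $(p_1,p_2)\in\B$, since $\lambda_1=1$, and $\|p_{n+1}\|=\mu=p_1\cdot z^0\le2\|p_1\|$. These inequalities bound all relative prices independently of $\epsilon$ and $T$. As in Lemma \ref{trunc}, for small $\epsilon$ every fixed point is, after rescaling, an $n$-truncated equilibrium of the modified economy. Browder's theorem gives a continuum $\C_n$ of them that meets $T=1$ and $T=n$. Extend its points by $p_t=p_{n+1}$ for $t>n+1$.

If $T+1\le t\le n+1$, the old buy exactly $\one$ in period $t$. Thus $\|p_t\|=\mu\le1$ for all $t\ge T+1$. If $t<T+1$, then $G_1,\dots,G_{t-1}$ are unmodified, and $\|p_t\|\le\sigma^{1-t}$. With (\ref{growth}), this shows that $\C_n\subset X$.

Let $\C$ be a Hausdorff limit of a subsequence of $\C_n$. A point of $\C$ with first coordinate $T$ is a limit of points with first coordinates $T_n\to T$. If $t\le T$, then $\lambda_1,\dots,\lambda_t\to1$ along this sequence, which gives (a). If $T<b+1$, then eventually $T_n<b+1$, so that $\mu=\|p_{b+2}\|\ge c\|p_{b+1}\|$. This gives (b).
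\end{proof}

Call a positive nondecreasing sequence $w_t\to\infty$ \emph{admissible} if there are $\eta,M>0$ with the following property. For all large $a$ and all $b\ge a$, any two members $p,\bar p$ of a connected set of $\eta$-segments on $[a,b]$ satisfy
\begin{equation}\label{adm}
\frac{\theta_t}{\theta_a}\le M\sqrt{w_t}\,\frac{\bar\theta_t}{\bar\theta_a},\qquad a\le t\le b+1 .
\end{equation}

\begin{lemma}\label{weights}
Given countably many admissible sequences, some equilibrium satisfies $\sum_t w_t\theta_t=\infty$ for all of them.
\end{lemma}

\begin{proof}
Suppose not. The points of $\C_\infty=\C\cap\{T=\infty\}$ are equilibria. So $\C_\infty$ is covered by the countably many closed sets
\[
F=\Big\{(T,\mu,p)\in\C_\infty:\sum\nolimits_t w_t\theta_t\le m\Big\},
\]
where $w$ is one of the given sequences and $m\in\mathbb{N}$. Call a subset of $\C$ \emph{tight} if it lies in $\C_\infty$ and $\sum_t\theta_t$ converges uniformly on it. Each $F$ is tight, and so is any finite union of tight sets.

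\emph{Step 1. For each tight set $K$ and each $F$, there is an open set $V\supset K$ in $\C$ such that the union of all continua in $V$ that meet $F$ is tight.}

Let $w$ and $m$ define $F$. Take $\eta$ and $M$ as in (\ref{adm}), reducing $\eta$ so that $\eta<c$. Choose $a$ so large that (\ref{adm}) applies and $\sum_{t\ge a}\theta_t<\eta/2$ on $K$. Put $B=Mmc^{-2a}$, choose $n\ge a$ with $B/\sqrt{w_n}<\eta/2$, and let
\[
V=\{T>n,\ \theta_a+\dots+\theta_n<\eta/2\}.
\]
Let $K'\subset V$ be a continuum that meets $F$. We show by induction on $b\ge n$ that
\begin{equation}\label{ind}
T\ge b\quad\text{and}\quad\theta_a+\dots+\theta_b\le\eta\qquad\text{on all of }K'.
\end{equation}
This holds for $b=n$. Suppose it holds for $b$. By Lemma \ref{continuum}(a) and $\mu\le1$, the restrictions to $[a,b]$ of the points of $K'$ form a connected set of $\eta$-segments. Apply (\ref{adm}) with $\bar p$ taken from $K'\cap F$. Since $\theta_a/\bar\theta_a\le c^{-2a}$,
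\begin{equation}\label{sqrt}
\sum_{t=a}^{b+1}\sqrt{w_t}\,\theta_t\le B\qquad\text{on }K'.
\end{equation}
Hence $\theta_a+\dots+\theta_{b+1}<\eta/2+B/\sqrt{w_n}<\eta$. In particular $\mu\theta_{b+1}<c$, so $T\ge b+1$ by Lemma \ref{continuum}(b). This proves (\ref{ind}) for $b+1$.

Thus $K'\subset\C_\infty$, and (\ref{sqrt}) holds for all $b$. Since $a$ and $B$ do not depend on $K'$, Step 1 follows.

\emph{Step 2. Among the subcontinua of $\C$ that meet $\C_\infty$ and are not tight, there is a minimal one $Y$, and $Y\subset\C_\infty$.}

This family contains $\C$. The intersection $K$ of a chain in the family is a continuum that meets $\C_\infty$, and hence meets some $F$. If $K$ were tight, some member of the chain would, by compactness, lie in the set $V$ of Step 1, and would be tight. So $K$ belongs to the family, and Zorn's lemma gives a minimal member $Y$.

Suppose $Y$ had a point with $T=T_0<\infty$. By (T2), a component of $Y\cap\{T\ge T_0+1\}$ that meets $\C_\infty$ would also meet $\{T=T_0+1\}$. It would then be a smaller member of the family. So $Y\subset\C_\infty$.

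\emph{Step 3. The set $Y$ is tight, which is a contradiction.}

By Baire's theorem, some $F$ contains a non-empty relatively open subset $U$ of $Y$. Each component $K$ of $Y\setminus U$ is tight, by minimality. By (T2) it meets the closure of $U$, and hence meets $F$.

Take $V$ from Step 1 for $K$ and $F$. By (T3), there is a relatively closed and open subset $W$ of $Y\setminus U$ with $K\subset W\subset V$. The set $W$ is a union of components of $Y\setminus U$, each of which is a continuum in $V$ that meets $F$. So $W$ is tight. Finitely many such sets cover the compact set $Y\setminus U$, and $U\subset F$ is tight. Hence $Y$ is tight.
\end{proof}

\begin{lemma}\label{thin}
If barter is determinate, then for every $\epsilon>0$ there is $N$ with the following property. For $a\ge N$, any two members of a connected set of $(1/N)$-segments on $[a,b]$ have $d_t\le\epsilon$ for $a+N\le t\le b-N$.
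\end{lemma}

\begin{proof}
Otherwise, for each $N$ there are $t_N\ge2N$ and a connected set of $(1/N)$-segments on $[t_N-N,t_N+N]$, two of which have $d_{t_N}>\epsilon$. Relabel $t_N$ as $0$, normalize prices there, extend each segment by repeating its first and last price vectors, and take the closure. This gives a continuum $K_N$ in the compact space of two-sided sequences with $\|p_0\|=1$ and all consecutive pairs in $\B$.

Along a subsequence, the relabeled economies converge to a limit economy and $K_N$ converges to a continuum. This continuum consists of barter paths, two of which have $d_0\ge\epsilon$. That contradicts determinacy.
\end{proof}

\begin{lemma}\label{reg}
If barter is regular, there are $N$ and $M$ with the following property. For $a\ge N$, any two $(1/N)$-segments on $[a,b]$ with $d_t\le1/N$ throughout satisfy $\sum_{t=a}^b d_t\le M$.
\end{lemma}

\begin{proof}
Write $e_j=|s_j-\bar s_j|$. We first show that, for some $N$, any two such segments satisfy
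\begin{equation}\label{contract}
d_t\le\tfrac12\max_{|j-t|\le N}d_j+N\max_{|j-t|\le N}e_j,\qquad a+N\le t\le b-N .
\end{equation}
Otherwise, for each $N$ there is a pair $p^N,\bar p^N$ that violates (\ref{contract}) at a date $t_N\ge2N$, which we relabel as $0$. Let $\delta_N=\max_{|j|\le N}d_j$. Then $0<\delta_N\le1/N$, $d_0>\delta_N/2$, and $e_j<\delta_N/N$ for $|j|\le N$.

Scale prices so that $\|\bar p^N_0\|=1$ and $p^N_{0,1}=\bar p^N_{0,1}$. The coordinates of $v^N_j=(\log p^N_j-\log\bar p^N_j)/\delta_N$ are then at most $|j|+1$ in absolute value. Along a subsequence, the excess demands converge together with their derivatives, $p^N$ and $\bar p^N$ converge to the same barter path, and $v^N\to v$. We have $\osc(v_j,v_{j+1})\le1$ for all $j$ and $\osc(v_0,v_1)\ge1/2$.

Divide the differences $Z_j(p^N)-Z_j(\bar p^N)$ and $S_j(p^N)-S_j(\bar p^N)$ by $\delta_N$. The quotients tend to zero, so by the mean value theorem $v$ solves the linearized equations. This contradicts regularity and proves (\ref{contract}).

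For $t\in[a,b]$, let $k=\lfloor\min\{t-a,b-t\}/N\rfloor$. Iterating (\ref{contract}) $k$ times gives
\[
d_t\le2^{-k}+N\sum_{i=1}^k2^{1-i}\max_{|j-t|\le iN}e_j .
\]
Each value of $k$ occurs for at most $2N$ dates, and $\sum_{j=a}^b e_j\le2/N$. Summing over $t$ yields $\sum_t d_t\le4N+2\sum_{i\ge1}2^{1-i}(2iN+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $\epsilon>0$. In the situation of Lemma \ref{thin}, $\sum_{j=a}^{t-1}d_j\le2ND+\epsilon t$. By (\ref{returns}), $w_t=e^{2\epsilon t}$ is admissible. Lemma \ref{weights} gives an equilibrium with $\sum_t e^{t/k}\theta_t=\infty$ for all $k\in\mathbb{N}$, and hence $\limsup_t\theta_t^{1/t}\ge1$. If this equilibrium is inefficient, the limit equals one.

(ii) Let $N_1$ and $M$ come from Lemma \ref{reg}, and let $N_2$ come from Lemma \ref{thin} with $\epsilon=1/N_1$. Put $N=\max\{N_1,N_2\}$. For $a\ge N$, take two members of a connected set of $(1/N)$-segments on $[a,b]$. By Lemma \ref{thin}, Lemma \ref{reg} applies to their restrictions to $[a+N_2,b-N_2]$, whenever this interval is non-empty. So $\sum_{t=a}^b d_t\le M+2N_2D$. By (\ref{returns}), every positive nondecreasing $w_t\to\infty$ is admissible, and Lemma \ref{weights} applies.

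(iii) Suppose all equilibria are inefficient, so that $\sum_t s_t<\infty$ in each. If two of them are asymptotic, Lemma \ref{reg} applies to them from some date on, and $\sum_t d_t<\infty$. By (\ref{returns}), $\theta_t/\bar\theta_t$ is then bounded.

Choose one sequence $\theta^k$ from each asymptotic class, and $\epsilon_k>0$ such that $\rho_t=\sum_k\epsilon_k\theta^k_t$ is summable. There is a positive nondecreasing $w_t\to\infty$ with $\sum_t w_t\rho_t<\infty$. Then $\sum_t w_t\theta_t<\infty$ in every equilibrium, contradicting (ii).

For the last statement, suppose two inefficient equilibria have $d_{t_n}\ge\epsilon>0$ along a sequence $t_n\to\infty$. Their real balances vanish. So, after relabeling and passing to a subsequence, they converge to two distinct barter paths of the same limit economy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stationary}]
A countable metric space has no connected subset with two points, so barter is determinate. By Theorem \ref{main}(iii), it is enough to show that every inefficient equilibrium is asymptotic to a barter path. The argument is the closing construction familiar from hyperbolic dynamics.

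Consider two-sided price sequences with all consecutive pairs in $\B$. Let $\Phi_t=(Z_{t,2},\dots,Z_{t,L},S_t)\in\mathbb{R}^L$, and call $\sup_t\|\Phi_t\|$ the \emph{residual}. By the identity
\[
p_t\cdot Z_t=\|p_{t-1}\|S_{t-1}-\|p_t\|S_t ,
\]
the system $\Phi=0$ is equivalent to the barter equations, and the same holds for their linearizations at a barter path. The identity and Assumption \ref{A1} also show that a sequence with small residual has all its pairs in the interior of $\B$.

Write $|v|=\sup_t\osc(v_t,v_{t+1})$. There is $N$ such that
\begin{equation}\label{inverse}
|v|\le N\sup_t\|\Phi_t'(p)v\|
\end{equation}
whenever $|v|<\infty$ and the residual of $p$ is at most $1/N$. Otherwise, take counterexamples with $|v^N|=1$, relabel dates so that $\osc(v^N_0,v^N_1)\ge1/2$, subtract constants, and pass to a limit. The result contradicts regularity.

Call $p$ \emph{$n$-periodic} if $p_{t+n}=gp_t$ for all $t$ and some $g>0$. The logarithms of such sequences, modulo constants, form a vector space of dimension $nL$ with norm $|\cdot|$. On it, $(\Phi_1,\dots,\Phi_n)$ takes values in $\mathbb{R}^{nL}$. Where (\ref{inverse}) applies, the derivative of this map is therefore invertible, with inverse of norm at most $N$. So if $\tilde p$ is periodic with small residual $\epsilon$, the inverse function theorem lets us continue the solution of $\Phi(p^\tau)=(1-\tau)\Phi(\tilde p)$ from $\tau=0$ to $\tau=1$. The continuation has speed at most $N\epsilon$, and its pairs stay in the interior of $\B$. It ends at a barter path within distance $N\epsilon$ of $\tilde p$.

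Now let $p$ be an inefficient equilibrium. Choose $t_k\to\infty$ along which $(p_{t_k-1},p_{t_k})/\|p_{t_k}\|$ converges. For $l>k$, extend $p_{t_k},\dots,p_{t_l-1}$ periodically, with $g=\|p_{t_l}\|/\|p_{t_k}\|$. Normalized equilibrium pairs lie in a compact subset of the interior of $\B$, and $s_t\to0$. So for large $k$ this extension has its pairs in $\B$, and its residual is at most some $\epsilon_k\to0$ that does not depend on $l$.

Hence there is a barter path with $d_t\le N\epsilon_k$ from $p$ for $t_k\le t\le t_l-2$. Fix a large $k$ and let $l\to\infty$. By compactness, some barter path $\bar p$ has $d_t(p,\bar p)\le N\epsilon_k$ for all $t\ge t_k$. Lemma \ref{reg} gives $\sum_t d_t(p,\bar p)<\infty$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
Put $\bar\theta_t=\gamma_1\cdots\gamma_{t-1}$. Start with two households. The lender has utility $-16x_1^{-3}-x_2^{-3}$ and endowment $(1,0)$. The borrower has utility $U=-x_1^{-3}-16x_2^{-3}$ and endowment $(0,1)$. At the gross return $R=\xi^4$, the lender saves $A(R)=1/(1+2\xi^3)$ and the borrower borrows $1/(\xi^4+2\xi)$. Their net savings are
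\[
\Sigma(R)=\frac{(\xi-1)^3(\xi+1)}{\xi(1+2\xi^3)(2+\xi^3)}<1 .
\]

We flatten $\Sigma$ near its triple zero. Let $\varphi:\mathbb{R}\to[0,1]$ be smooth, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside $(-1,1)$. For $0<\epsilon_k\le2^{-k^2}$, $k\ge1$, and $\epsilon_0=1-\sum_{k\ge1}\epsilon_k>0$, put
\[
\psi(R)=\Sigma(R)\sum_{k\ge0}\epsilon_k\,\varphi\big(2^k(R-1)/\delta\big).
\]
The function $\psi$ is smooth and has the sign of $R-1$. The difference $\psi-\Sigma$ vanishes outside $[1-\delta,1+\delta]$ and has $C^1$ norm $O(\delta^2)$, uniformly in the choice of the $\epsilon_k$.

Since $RA/(1-A)=R^{1/4}/2$, we can fix $\delta$ so small that $\tilde A=A+\psi-\Sigma$ lies in $(0,1)$ and $R\mapsto R\tilde A/(1-\tilde A)$ is an increasing diffeomorphism of $(0,\infty)$. Take its inverse, evaluated at $x_2/x_1$, as the lender's marginal rate of substitution. This defines preferences as in (a), under which the lender saves $\tilde A$. Net savings are now $\psi$.

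For each $k\ge1$, only finitely many $t$ satisfy $2^k(\gamma_t^{-2}-1)/\delta>1/2$. Choose $\epsilon_k\le2^{-k}\bar\theta_t^{\,2}$ for all those $t$. Then, for all large $t$,
\begin{equation}\label{flat}
\psi(R)<\bar\theta_t^{\,2}\qquad\text{whenever }R\le\gamma_t^{-2}.
\end{equation}

Let $G_t$ consist of these two households, with utilities evaluated at $(x_1,x_2/\gamma_t)$ and endowments $(1,0)$ and $(0,\gamma_t)$. Let $G_0$ be one household that owns the money and one unit of the good. Then $S_t=\psi(r_t/\gamma_t)$, where $r_t=p_t/p_{t+1}$. Since $\psi(R)\to-\infty$ as $R\to0$ and $R\psi(R)\to\infty$ as $R\to\infty$, Assumptions \ref{A1} and \ref{A3} hold. The only limit economy has savings function $\psi$, and its only barter path is constant. The only barter equilibrium has $r_t=\gamma_t$.

In a monetary equilibrium we would have $r_t>\gamma_t$, and so $s_t\ge\mu\bar\theta_t\ge\bar\theta_t^{\,2}$ for large $t$. By (\ref{flat}), $r_t>1/\gamma_t$ for large $t$. Since $s_{t+1}=r_ts_t$, this gives $s_t\to\infty$, which is impossible.

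It remains to improve on barter. There is $M$ such that $U(\frac13-\tau,\frac23+\tau+M\tau^2)\ge U(\frac13,\frac23)$ for small $\tau\ge0$. In period $t$, transfer
\[
\tau_t=\epsilon\bar\theta_t\Big(1+\sum_{j<t}\bar\theta_j\Big)
\]
from the young borrower to the old one, or to $G_0$ if $t=1$. For small $\epsilon>0$ the transfers are uniformly small, and $\tau_{t+1}/\gamma_t=\tau_t+\epsilon\bar\theta_t^{\,2}\ge\tau_t+M\tau_t^2$. So nobody loses and $G_0$ gains. This proves (c), and shows that Assumption \ref{A2} holds at the only equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
It is clear that (a) implies (b). We will use the integral bound
\begin{equation}\label{integral}
\sum_{t>a}s_t\,e^{-c(s_{a+1}+\dots+s_t)}\le\int_0^\infty e^{-cx}\,dx=\frac1c,\qquad c>0 .
\end{equation}

\emph{Case (G): a comparison.} Let $p,\bar p$ be segments on $[a,b]$ with $\mu,\bar\mu\ge0$. Put $v=\log p-\log\bar p$, $u_t=\max_i v_{t,i}$ and $\ell_t=\min_i v_{t,i}$. We claim that
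\begin{equation}\label{compare}
u_a-\ell_{b+1}\le2D+\frac{L}{\kappa\sigma}\sum_{t=a}^b s_t .
\end{equation}
Let $I$ be the possibly empty set of $h$ with $\max\{u_b,u_{b+1}\}\le h<\min\{\ell_a,\ell_{a+1}\}$. Since $d_a,d_b\le D$, it is enough to bound the length of $I$ by the last term of (\ref{compare}).

For $h\in I$, let $q=\min\{p,e^h\bar p\}$ coordinatewise, a standard device under gross substitutes. At $q$, generation $G_a$ faces $e^h\bar p$ and generation $G_b$ faces $p$. By Walras' law,
\[
\sum_{t=a+1}^b q_t\cdot Z_t(q)=e^h\bar\mu-\mu\ge-\mu .
\]
Each good has the same price at $q$ as at one of the market-clearing sequences $p$ and $e^h\bar p$, while no other price is higher. Hence $Z_t(q)\le0$ for $a<t\le b$.

Let $t$ be the first date with $v_{t,1}\le h$, so that $a<t\le b$. In passing from $p$ to $q$, the price of good $(t,1)$ is unchanged, and the log price of good $(t-1,1)$ falls by $v_{t-1,1}-h>0$. Thus $Z_{t,1}(q)\le-\kappa(v_{t-1,1}-h)$, and
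\[
0<v_{t-1,1}-h\le\frac{\mu}{\kappa p_{t,1}}\le\frac{Ls_t}{\kappa\sigma}.
\]
So $I$ is covered by intervals of lengths $Ls_t/(\kappa\sigma)$, one for each $t$. This proves (\ref{compare}).

\emph{Case (G): (c) implies (a).} Let $\bar p$ be an inefficient barter equilibrium, and take $\eta=1/2$. By (\ref{compare}), there is a constant $M$ such that $\Gamma_a\le M\sum_{t\ge a}\bar\theta_t/\bar\theta_a<\infty$ for every $a$. Theorem \ref{weak} gives (a), and the lower bound in (\ref{size}) for this $\bar p$.

\emph{Case (G): (b) implies (c).} Let $p$ be a monetary equilibrium, and let $\bar p$ be any barter equilibrium. One exists by Lemma \ref{trunc}. Exchanging $p$ and $\bar p$ in (\ref{compare}) gives
\begin{equation}\label{rise}
u_t\le u_j+2D\qquad\text{for }j\le t .
\end{equation}
Fix $t\ge2$ and a good $i$ with $v_{t,i}=u_t$. By homogeneity and the mean value theorem,
\[
0=Z_{t,i}(p)-Z_{t,i}(\bar p)=\sum_k\alpha_k(v_k-u_t),
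\]
where $k$ ranges over the other goods of periods $t-1,t,t+1$, and $\kappa\le\alpha_k\le2/\kappa$. With $\hat u=\max\{u_{t-1},u_t,u_{t+1}\}$, it follows that
\[
\kappa\big(u_t-\min\{\ell_t,\ell_{t+1}\}\big)\le\frac{6L}{\kappa}(\hat u-u_t),
\]
and hence $d_t\le(1+6L/\kappa^2)(\hat u-u_t)$.

The function $S_t$ is homogeneous of degree zero and has uniformly bounded derivatives in log prices. So $s_t=S_t(p)-S_t(\bar p)$ is at most a constant times $d_t$. As $s_t>0$, there is a constant $c>0$ such that
\[
\max\{u_{t-1},u_{t+1}\}\ge u_t+cs_t,\qquad t\ge2 .
\]

Fix $a$. Let $m$ be the first date $t>a$ with $u_{t+1}\ge u_t+cs_t$, or $m=\infty$ if there is none. Then $u_t\le u_{t-1}-cs_t$ for $a<t<m$. By induction, $u_{t+1}\ge u_t+cs_t$ for $t\ge m$. If $m$ is finite, (\ref{rise}) gives $c\sum_{t\ge m}s_t\le2D$, and $u_t\le u_{m-1}+2D$ for $t\ge m$. In all cases,
\[
u_t\le u_a+4D-c(s_{a+1}+\dots+s_t),\qquad t>a .
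\]
Therefore
\[
s_a\frac{\bar\theta_t}{\bar\theta_a}\le s_te^{u_t-\ell_a}\le e^{5D}s_t\,e^{-c(s_{a+1}+\dots+s_t)} .
\]
With (\ref{integral}) and $s_a\le1$, this gives the upper bound in (\ref{size}). In particular, every barter equilibrium is inefficient, which proves (c) and completes the proof of (\ref{size}).

\emph{Case (O).} Here $y^t=-S_t(r)$ and $z^t=rS_t(r)$. By Assumption \ref{A1} and (\ref{lower}), $S_t(r)<0$ for $r<\sigma$, and $rS_t(r)>1$ for large $r$. So $\gamma_t$ exists and lies in $[\sigma,1/\sigma]$, and $S_t<0$ below it. The rates $\gamma_t$ define the barter equilibrium with the smallest Cass series. Thus (c) says that $\bar\theta_t=\gamma_1\cdots\gamma_{t-1}$ is summable.

Assume (c). For $s\in(0,1]$, let $r_t(s)$ be the least $r$ with $rS_t(r)=s$. Then $r_t(s)\le1/\sigma$ by Assumption \ref{A1}. If $s\le\sigma\kappa^2$, (O) gives $r_t(s)\le\gamma_t+s/(\sigma\kappa)$. Hence $r_t(s)\le\gamma_t(1+Ms)$ for all $s\in(0,1]$, with $M=\sigma^{-3}\kappa^{-2}$.

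Starting from $s_{n+1}=1$, define $s_t=s_{t+1}/r_t(s_{t+1})$ backward. Each $s_t$ is a value of $S_t$, so it lies in $(0,1]$, and we obtain an $n$-truncated equilibrium. It satisfies $\bar\theta_t/s_t\le M\bar\theta_{t+1}+\bar\theta_{t+1}/s_{t+1}$, and so
\[
s_t\ge\frac{\bar\theta_t}{(M+1)\sum_{j\ge t}\bar\theta_j},\qquad t\le n .
\]
An accumulation point as $n\to\infty$ is an equilibrium with $\sum_{t\ge a}s_t\ge1/(M+1)$ for every $a$. It is therefore monetary and Pareto optimal, which is (a).

Assume (b). Since $S_t\le1$, the upper bound in (O) holds for all $r\ge\gamma_t$. So in a monetary equilibrium $p_t/p_{t+1}\ge\gamma_t+\kappa s_t\ge\gamma_te^{cs_t}$, for a constant $c>0$. Hence $\mu\bar\theta_t\le s_te^{-c(s_1+\dots+s_{t-1})}$. The right-hand side is summable by (\ref{integral}) and $s_t\le 1$, which is (c).
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
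\small
\item Balasko, Y. and K. Shell (1980). The overlapping-generations model, I: The case of pure exchange without money. \emph{Journal of Economic Theory} 23, 281--306.
\item Balasko, Y. and K. Shell (1981). The overlapping-generations model, III: The case of log-linear utility functions. \emph{Journal of Economic Theory} 24, 143--152.
\item Barbie, M. and A. Kaul (2022). Pareto optimality and existence of monetary equilibria in a stochastic OLG model: A recursive approach. Working paper.
\item Benveniste, L. M. and D. Cass (1986). On the existence of optimal stationary equilibria with a fixed supply of fiat money: I. The case of a single consumer. \emph{Journal of Political Economy} 94, 402--417.
\item Bosi, S., C. Le Van and N.-S. Pham (2025). To bubble or not to bubble: Asset price dynamics and optimality in OLG economies. arXiv:2508.03230.
\item Browder, F. E. (1960). On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasiliensis Mathematicae} 4, 183--191.
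\item Burke, J. L. (1995). Existence of a Pareto-optimal equilibrium in nearly-stationary overlapping-generations economies. \emph{Economic Theory} 5, 247--261.
\item Cass, D. (1972). On capital overaccumulation in the aggregative, neoclassical model of economic growth: A complete characterization. \emph{Journal of Economic Theory} 4, 200--223.
\item Cass, D., M. Okuno and I. Zilcha (1979). The role of money in supporting the Pareto optimality of competitive equilibrium in consumption-loan type models. \emph{Journal of Economic Theory} 20, 41--80.
\item Cass, D. and M. E. Yaari (1966). A re-examination of the pure consumption loans model. \emph{Journal of Political Economy} 74, 353--367.
\item Dognini, L. L. B. (2026a). Existence and calculation of optimal monetary equilibria on overlapping generations economies. arXiv:2509.19019, version of May 2026.
\item Dognini, L. L. B. (2026b). Selection of efficient monetary equilibria through aggregate real savings-based Taylor rule. arXiv:2607.06599.
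\item Dognini, L. L. B. (2026c). Depth projections and the local nature of the Cass criterion. arXiv:2606.16758.
\item Hahn, F. H. (1965). On some problems of proving the existence of an equilibrium in a monetary economy. In \emph{The Theory of Interest Rates}. Macmillan.
\item Kehoe, T. J. and D. K. Levine (1985). Comparative statics and perfect foresight in infinite horizon economies. \emph{Econometrica} 53, 433--453.
\item Kehoe, T. J., D. K. Levine, A. Mas-Colell and M. Woodford (1991). Gross substitutability in large-square economies. \emph{Journal of Economic Theory} 54, 1--25.
\item Levine, D. K. (1989). Efficiency and the value of money. \emph{Review of Economic Studies} 56, 77--88.
\item Nadler, S. B. (1992). \emph{Continuum Theory: An Introduction}. Marcel Dekker.
\item Okuno, M. and I. Zilcha (1980). On the efficiency of a competitive equilibrium in infinite horizon monetary economies. \emph{Review of Economic Studies} 47, 797--807.
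\item Okuno, M. and I. Zilcha (1982). Nonexistence example, pp. 217--219, as cited in Dognini (2026a, Section 3).
\item Samuelson, P. A. (1958). An exact consumption-loan model of interest with or without the social contrivance of money. \emph{Journal of Political Economy} 66, 467--482.
\end{list}

\end{document}
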